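\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\nf}{\infty}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Bilinear Maximal Bochner-Riesz via a Beta Integral]
{Bilinear Maximal Bochner-Riesz Operators via a Beta Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it Keywords and phrases:} Bilinear Bochner-Riesz means, maximal operators,
square functions, beta integral}

\begin{abstract}
We give a short proof of D.~He's $L^{p_1}\times L^{p_2}\to L^p$ bounds for the
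bilinear maximal Bochner-Riesz operator $T_*^\la$, in a larger range and without
decomposing the multiplier. We also show that $\la>n-1-n/p$ is necessary.
This restriction has to be added to He's statement when $n\ge9$.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Carleson \cite{Ca} and Hunt \cite{Hu}, a function in $L^p(\mathbb T)$,
$p>1$, is almost everywhere the sum of its Fourier series. In several variables one
usually sums with Bochner-Riesz means, which on $\rn$ take the form
$$
S^a_tf(x)=\int_{\rn}(1-|t\xi|^2)_+^a\,\wh f(\xi)e^{2\pi ix\cdot\xi}\,d\xi .
$$
Their almost everywhere convergence as $t\to0$ is proved through maximal inequalities;
see \cite[Chapter VII]{SW} and \cite{Ch}.

The same question for a product $fg$ leads to the bilinear means
$$
A^\la_t(f,g)(x)=\int_{\rn}\int_{\rn}(1-|t\xi|^2-|t\eta|^2)_+^\la\,
\wh f(\xi)\wh g(\eta)e^{2\pi ix\cdot(\xi+\eta)}\,d\xi\,d\eta,
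$$
studied by Bernicot, Grafakos, Song and Yan \cite{BGSY}, and to the maximal operator
$T^\la_*(f,g)=\sup_{t>0}|A^\la_t(f,g)|$. For $\la>0$ we are interested in the inequality
\begin{equation}\label{bd}
\|T_*^\la(f,g)\|_{L^p}\le C\|f\|_{L^{p_1}}\|g\|_{L^{p_2}} .
\end{equation}
Here and below $1<p_1,p_2\le\nf$ and $1/p=1/p_1+1/p_2$. The functions $f,g$ range over
$L^1\cap L^\nf$, which contains the Schwartz class.

The main theorem of He \cite[Theorem 1.1]{He} asserts \eqref{bd} for
\begin{equation}\label{H}
\la>\frac{4n+3}5,\qquad p_1,p_2>\frac{4n-22}{10\la-6n-17}.
\end{equation}
Its core is the case $p_1=p_2=2$, proved with a wavelet expansion of the multiplier.
In that case the condition on $\la$ was relaxed to $\la>(2n+3)/4$ by Grafakos, He and
Honz\'ik \cite{GHH}, to $\la>1$ by Jeong and Lee \cite{JL}, and to $\la>0$ by Jotsaroop
and Shrivastava \cite{JS}. He, Li and Zheng \cite{HLZ} carried the method of \cite{JS} to
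exponents below $2$ in dimensions $n\ge2$. For a single mean $A^\la_1$, Honz\'ik and
Male\v cek \cite{HM} recently gave a simple proof of the $L^2\times L^2\to L^1$ bound.

We give an elementary proof of the following theorem. For $v\in[0,1]^2$ let
$$
\Phi(v)=(n-1)\big(|v_1-\tfrac12|+|v_2-\tfrac12|\big)+\max\{v_1,v_2,\tfrac12\}-\tfrac12 .
$$

\begin{thm}\label{main}
The inequality \eqref{bd} holds whenever $\la>\Phi(1/p_1,1/p_2)$. In particular,
$T^\la_*$ maps $L^2\times L^2$ to $L^1$ for every $\la>0$.
\end{thm}

\begin{cor}[He's theorem]\label{He}
Assume \eqref{H}. If $n\ge9$ and $p>5$, assume also that $\la>(n-1)(1-1/p)$.
Then \eqref{bd} holds.
\end{cor}

An additional assumption cannot be avoided, because the statement printed in \cite{He} is
false for $n\ge9$ and large $p$. For example, $n=9$, $\la=7.9$, $p_1=p_2=200$ satisfy
\eqref{H}, while \eqref{bd} fails by Proposition \ref{nec}. Our assumption excludes no
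exponent that the argument of \cite{He} reaches (Remark \ref{range}). In Section
\ref{final} we settle the excluded exponents too: under \eqref{H}, the inequality
\eqref{bd} holds if and only if $\la>n-1-n/p$.

What is new in Theorem \ref{main} is the proof; for many exponents \cite{JS} and
\cite{HLZ} allow smaller $\la$. The idea of controlling the bilinear means by products of
square functions is due to Jeong, Lee and Vargas \cite{JLV}. The closest work to ours is
\cite{JS}, from which we take the use of a beta integral to separate $\xi$ from $\eta$,
followed by the Cauchy-Schwarz inequality. There, and in \cite{HLZ}, this is done after a
dyadic partition in $1-|t\xi|^2$. The cutoff remains in one of the two factors, and
estimating that factor takes further decompositions, Taylor expansions and localized
square functions. Our observation is that the partition can be omitted. Both factors are
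then ordinary Bochner-Riesz means, and the $L^2\times L^2$ bound follows from
Plancherel's theorem and the Hardy-Littlewood maximal theorem.

We deduce Theorem \ref{main} from the next two results, which are proved in Sections
\ref{fact} and \ref{conv}. For $v=(1/p_1,1/p_2)\in[0,1)^2$, let $\Lambda(v)$ be the
infimum of those $\la>0$ for which \eqref{bd} holds. It is symmetric in $v_1$ and $v_2$.

\begin{prop}\label{ends}
We have
\begin{enumerate}
\item[(a)] $\Lambda(\frac12,\frac12)=0$;
\item[(b)] $\Lambda(v)\le n-\frac12$ for all $v$;
\item[(c)] $\Lambda(v_1,\frac12)\le\frac n2$ for all $v_1$, \
$\Lambda(0,\frac12)\le\frac{n-1}2$, \ and \ $\Lambda(0,0)\le n-1$.
\end{enumerate}
\end{prop}

\begin{lem}\label{convex}
The function $\Lambda$ is convex, and \eqref{bd} holds for every
$\la>\Lambda(1/p_1,1/p_2)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<\de<\frac12$. The lines $v_1=\frac12$, $v_2=\frac12$ and $v_1=v_2$ cut the square
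$[0,1-\de]^2$ into convex polygons with vertices in $\{0,\frac12,1-\de\}^2$. Since
\begin{gather*}
\Phi(\tfrac12,\tfrac12)=0,\qquad \Phi(1,0)=\Phi(1,1)=n-\tfrac12,\\
\Phi(1,\tfrac12)=\tfrac n2,\qquad \Phi(0,\tfrac12)=\tfrac{n-1}2,\qquad \Phi(0,0)=n-1,
\end{gather*}
Proposition \ref{ends} gives $\Lambda\le\Phi+2n\de$ at every vertex. On each polygon
$\Phi$ is affine and $\Lambda$ is convex, so this inequality holds on the whole square.
Now let $\de\to0$.
\end{proof}

\begin{rmk}\label{range}
The argument of \cite{He} interpolates between $(\frac12,\frac12)$ and a point
$w\in[0,1)^2$. It yields \eqref{bd} at $v=(1-\theta)(\frac12,\frac12)+\theta w$ for
$\la>(1-\theta)\frac{4n+3}5+\theta(n-\frac12)$. At such a point
$\Phi(v)\le\theta(n-\frac12)$, so Theorem \ref{main} contains all these estimates.
In fact they follow from (a), (b) and Lemma \ref{convex} alone. Part (c) is needed only for
exponents that are claimed in \cite{He} but not reached there.
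\end{rmk}

\begin{proof}[Proof of Corollary \ref{He}]
We check that $\la>\Phi=\Phi(1/p_1,1/p_2)$. Since $\Phi<n-\frac12$, we may assume that
$\la<n-\frac12$. Then \eqref{H} forces $n\ge6$ and $10\la-6n-17>0$, and with
$m=\max\{1/p_1,1/p_2\}$ it gives
$$
10\la>6n+17+(4n-22)m=10(nm-\tfrac12)+(6n+22)(1-m).
$$
If $m\ge\frac12$, then $\Phi\le nm-\frac12<\la$. If $m<\frac12$, then
$\Phi=(n-1)(1-1/p)$. This is at most $(4n+3)/5$ when $n\le8$ or $p\le5$, and otherwise it
is less than $\la$ by assumption.
\end{proof}

In what follows $M$ is the Hardy-Littlewood maximal operator, $\mathrm B$ is Euler's beta
function, and $r_+^a=0$ for $r\le0$, whatever the exponent $a$.

\section{The Factorization}\label{fact}

For $r,s\ge0$ and $\re a,\re b>-1$ we have
\begin{equation}\label{beta}
(1-r-s)_+^{a+b+1}=\frac1{\mathrm B(a+1,b+1)}\int_0^1(u-r)_+^a\,(1-u-s)_+^b\,du .
\end{equation}
Indeed, both sides vanish if $r+s\ge1$, and otherwise we substitute $u=r+(1-r-s)u'$.
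This is a symmetric form of the formula in \cite[p.~278]{SW}. For $\al>0$ define
$$
N_\al f(x)=\sup_{t>0}\Big(\int_0^1\big|S^{\al-1/2}_{t/\sqrt u}f(x)\big|^2\,
u^{2\al}\,\frac{du}u\Big)^{1/2}.
$$

\begin{lem}\label{point}
If $\al,\beta>0$, then $T_*^{\al+\beta}(f,g)\le C\,N_\al f\cdot N_\beta g$ pointwise.
\end{lem}

\begin{proof}
Use \eqref{beta} with $a=\al-\frac12$, $b=\beta-\frac12$, $r=|t\xi|^2$ and $s=|t\eta|^2$.
The integrand there is nonnegative and $\wh f,\wh g$ are bounded, so Fubini's theorem gives
$$
A_t^{\al+\beta}(f,g)=\frac1{\mathrm B(a+1,b+1)}\int_0^1
u^aS^a_{t/\sqrt u}f\cdot(1-u)^bS^b_{t/\sqrt{1-u}}\,g\;du .
$$
Now apply the Cauchy-Schwarz inequality in $u$.
\end{proof}

We recall the standard kernel bounds. For $a>-\frac12$, the inverse Fourier transform of
$(1-|\xi|^2)_+^a$ on $\mathbb R^d$ is
\begin{equation}\label{ker}
c\,|y|^{-\nu}J_\nu(2\pi|y|)=O\big((1+|y|)^{-\nu-1/2}\big),\qquad \nu=\tfrac d2+a;
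\end{equation}
see \cite[Appendix B]{Gr}. Convolutions with the dilates of an integrable, radially
decreasing function are dominated by a multiple of $M$ \cite[Theorem 2.1.10]{Gr}. Hence
\begin{alignat}{2}
\sup_{t>0}|S^a_tf|&\le C\,Mf&&\qquad\text{if } a>\tfrac{n-1}2,\label{M1}\\
T^\la_*(f,g)&\le C\,Mf\cdot Mg&&\qquad\text{if } \la>n-\tfrac12.\label{M2}
\end{alignat}
For \eqref{M2} we take $d=2n$ and use $(1+|(y,z)|)^2\ge(1+|y|)(1+|z|)$.

The operator $N_\al$ is a weighted version of the averaged maximal function in
\cite[Section VII.5]{SW}, and part (i) below is the classical argument given there.

\begin{lem}\label{N}
We have $\|N_\al f\|_{L^q}\le C\|f\|_{L^q}$ in each of the following cases:
\begin{enumerate}
\item[(i)] $q=2$ and $\al>0$;
\item[(ii)] $1<q\le\nf$ and $\al>\frac n2$;
\item[(iii)] $q=\nf$ and $\al>\frac{n-1}2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a=\al-\frac12$.

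(i) Write $S^a=S^{a+n}+(S^a-S^{a+n})$. For the first term use \eqref{M1} and
$\int_0^1u^{2\al-1}du<\nf$. For the second use $u^{2\al}\le1$ and substitute
$s=t/\sqrt u$. This gives
\begin{equation}\label{G}
N_\al f\le C\,Mf+\sqrt2\,Gf,\qquad
Gf=\Big(\int_0^\nf|S^a_sf-S^{a+n}_sf|^2\,\frac{ds}s\Big)^{1/2}.
\end{equation}
By Plancherel's theorem,
$$
\|Gf\|_{L^2}^2=\|f\|_{L^2}^2\int_0^1(1-s^2)^{2\al-1}\big(1-(1-s^2)^n\big)^2\,\frac{ds}s ,
$$
and the integral is finite because $\al>0$.

(ii) This is immediate from \eqref{M1}.

(iii) By translation and dilation it suffices to consider $x=0$ and $t=1$. Put $u=\rho^2$,
$\nu=\frac n2+a$ and $F(r)=\int_{\mathbb S^{n-1}}f(r\omega)\,d\omega$. Then $\nu>n-1$, and
by \eqref{ker} the integral in the definition of $N_\al f$ equals
$$
c\int_0^1\Big|\rho^\nu\int_0^\nf J_\nu(2\pi\rho r)F(r)\,r^{n-1-\nu}dr\Big|^2\rho\,d\rho .
$$
The part $r\le1$ contributes at most $C\|f\|^2_{L^\nf}$, since $|J_\nu(s)|\le Cs^\nu$. The
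Hankel transform $h\mapsto2\pi\int_0^\nf J_\nu(2\pi\rho r)h(r)\,r\,dr$ is an isometry of
$L^2((0,\nf),r\,dr)$; see \cite{MO}. So the part $r>1$ contributes at most
\[
C\int_1^\nf|F(r)|^2\,r^{2(n-1-\nu)}\,\frac{dr}r\le C\|f\|_{L^\nf}^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{ends}]
By Lemma \ref{point} and H\"older's inequality,
\begin{equation}\label{hold}
\|T_*^{\al+\beta}(f,g)\|_{L^p}\le C\|N_\al f\|_{L^{p_1}}\|N_\beta g\|_{L^{p_2}}.
\end{equation}
Applying Lemma \ref{N}(i) to both factors gives (a). Part (b) follows from \eqref{M2}.
The three bounds in (c) follow from \eqref{hold} on pairing (ii) with (i), (iii) with (i),
and (iii) with itself.
\end{proof}

\section{The Proof of Lemma \ref{convex}}\label{conv}

The lemma is an instance of Stein's analytic interpolation \cite{St}, whose general
multilinear form is in \cite{GM}. We prove it directly. Following Calder\'on and Zygmund
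\cite{CZ}, we handle $p<1$ by using that small powers of the modulus of a holomorphic
function are subharmonic.

Let $\sigma,\ep>0$ and $w=\ep+iy$ with $y$ real. Formula \eqref{beta} with
$r=|t\xi|^2+|t\eta|^2$, $s=0$, $a=\sigma$ and $b=w-1$ reads
$$
A^{\sigma+w}_t(f,g)=\frac1{\mathrm B(\sigma+1,w)}\int_0^1u^\sigma(1-u)^{w-1}
A^\sigma_{t/\sqrt u}(f,g)\,du .
$$
Therefore, by Stirling's formula,
\begin{equation}\label{sub}
|A_t^{\sigma+\ep+iy}(f,g)|\le C_{\sigma,\ep}(1+|y|)^{\sigma+1}\,T_*^\sigma(f,g).
\end{equation}
The case $y=0$ proves the second assertion of the lemma.

For convexity, suppose that \eqref{bd} holds with index $\la_k>0$ at the point
$v^k\in[0,1)^2$, for $k=0,1$. Fix $0<\theta<1$ and $\ep>0$, and set
$$
\la(z)=(1-z)\la_0+z\la_1+\ep,\qquad v(z)=(1-z)v^0+zv^1 .
$$
It suffices to prove \eqref{bd} with index $\la(\theta)$ at $(1/p_1,1/p_2)=v(\theta)$.
Since $A^\la_t(f,g)(x)$ is continuous on $L^1\times L^1$, Fatou's lemma allows us to assume
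that $f$ and $g$ are simple, with $\|f\|_{L^{p_1}}=\|g\|_{L^{p_2}}=1$. Put
$$
f_z=|f|^{p_1v_1(z)}\sgn f,\qquad g_z=|g|^{p_2v_2(z)}\sgn g,
$$
with $f_z=f$ if $p_1=\nf$ and $g_z=g$ if $p_2=\nf$. On the line $\re z=k$ these functions
have norm $1$ in $L^{1/v_1^k}$ and $L^{1/v_2^k}$, respectively. Let $\mu$ be the harmonic
measure of the strip $0<\re z<1$ at $\theta$, which is a probability measure on its
boundary, and let
$$
H_k(x)=\int_{\re z=k}T_*^{\la_k}(f_z,g_z)(x)^{1/2}\,d\mu(z).
$$
With $1/q_k=v_1^k+v_2^k$ we have $2q_k>1$. Minkowski's inequality and our hypothesis thus
give $\|H_k\|_{L^{2q_k}}\le C$.

Fix $x\in\rn$ and $t,R>0$. The function
$$
z\mapsto\big|R^{2(z-\theta)}e^{(z-\theta)^2}A_t^{\la(z)}(f_z,g_z)(x)\big|^{1/2}
$$
is subharmonic in the strip, and bounded and continuous on its closure. Its value at
$\theta$ is therefore at most its integral against $\mu$. The Gaussian factor absorbs the
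polynomial growth in \eqref{sub}, and we obtain
$$
|A_t^{\la(\theta)}(f,g)(x)|^{1/2}\le C\big(R^{-\theta}H_0(x)+R^{1-\theta}H_1(x)\big).
$$
Taking the supremum in $t$ and the infimum in $R$ yields
$T_*^{\la(\theta)}(f,g)^{1/2}\le CH_0^{1-\theta}H_1^\theta$ almost everywhere. By
H\"older's inequality the right side has $L^{2p}$ norm at most $C$, which is \eqref{bd}.
This proves Lemma \ref{convex}, and with it Theorem \ref{main} and Corollary \ref{He}.
\qed

\section{A Final Remark}\label{final}

Nothing above depends on this section. We examine here the exponents left out of
Corollary \ref{He}, beginning with an obstruction that is present already for a single mean.

\begin{prop}\label{nec}
If $0<\la\le n-1-n/p$, then $A^\la_1$ is unbounded from $L^{p_1}\times L^{p_2}$ to $L^p$.
In particular \eqref{bd} fails, even for Schwartz functions.
\end{prop}

\begin{proof}
Note that $p>1$, and suppose that $A=A^\la_1$ is bounded. The Fourier transform of
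$A(f,g)$ is supported in a fixed ball, so Bernstein's inequality gives
\begin{equation}\label{zero}
|A(f,g)(0)|\le C\|f\|_{L^{p_1}}\|g\|_{L^{p_2}}.
\end{equation}
For $k\ge1$ let $z=1+2^ki$ and $\wh{h_k}(\xi)=|\xi|^2e^{-z|\xi|^2}$. Polar coordinates in
$\mathbb R^{2n}$ give
$$
A(h_k,h_k)(0)=c_n\int_0^1(1-s)^\la s^{n+1}e^{-zs}\,ds,\qquad c_n>0 .
$$
Deform $[0,1]$ into the rays $s=-iy$ and $s=1-iy$, $y>0$. The first contributes
$O(2^{-k(n+2)})$ to the integral. The contribution of the second has modulus
$$
e^{-1}\Big|\int_0^\nf y^\la(1-iy)^{n+1}e^{iy}e^{-2^ky}\,dy\Big|
\sim e^{-1}\Gamma(\la+1)\,2^{-k(\la+1)}
$$
as $k\to\nf$, by rescaling and dominated convergence. Since $\la+1\le n(1-1/p)$, we conclude
that
\begin{equation}\label{low}
|A(h_k,h_k)(0)|\ge c\,2^{-kn(1-1/p)}\qquad\text{for all large }k.
\end{equation}

On the other hand, $h_k(x)=-\partial_z\big[(\pi/z)^{n/2}e^{-\pi^2|x|^2/z}\big]$ and
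$\re(1/z)=|z|^{-2}$, so
$$
|h_k|\le C2^{-kn/2}w_k,\qquad w_k(x)=(2^{-k}+4^{-k}|x|^2)\,e^{-4^{-k}|x|^2}.
$$
Here $\sum_kw_k\le C$ and $\int w_k\le C2^{kn}$. Choose $|\gamma_k|=1$ with
$\gamma_kA(h_k,h_k)(0)\ge0$, and for signs $\ep_k=\pm1$ put
$$
f=\sum_{k=1}^K\ep_k\gamma_k2^{kn(1/2-1/p_1)}h_k,\qquad
g=\sum_{k=1}^K\ep_k2^{kn(1/2-1/p_2)}h_k .
$$
If $p_1<\nf$, H\"older's inequality gives $|f|^{p_1}\le C\sum_{k\le K}2^{-kn}w_k$, and if
$p_1=\nf$, then $|f|\le C$. Thus $\|f\|_{L^{p_1}}\le CK^{1/p_1}$, and likewise
$\|g\|_{L^{p_2}}\le CK^{1/p_2}$. Averaging $A(f,g)(0)$ over all choices of signs leaves
only the diagonal terms. By \eqref{zero} and \eqref{low} we get $cK\le CK^{1/p}$ for all
large $K$, which contradicts $p>1$.
\end{proof}

For large $p_1$ and $p_2$ the condition $\la>n-1-n/p$ is known to be sufficient
\cite{JLV,JS}. Its sharpness was left open in \cite{JLV}, and we know of no earlier proof.
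Sufficiency also follows at once from our factorization, if we quote one deeper linear
result: for $n\ge2$, $2(n+1)/(n-1)\le q<\nf$ and $a>\frac n2-\frac nq-1$,
\begin{equation}\label{CS}
\Big\|\Big(\int_0^\nf|S^a_sf-S_s^{a+1}f|^2\,\frac{ds}s\Big)^{1/2}\Big\|_{L^q}
\le C\|f\|_{L^q}.
\end{equation}
This bound for Stein's square function is due to Christ \cite{Ch} and Seeger \cite{Se};
see \cite{LRS}, where it is proved for all $2+4/n\le q<\nf$.

\begin{cor}
Assume \eqref{H}. Then \eqref{bd} holds if and only if $\la>n-1-n/p$.
\end{cor}

\begin{proof}
Necessity is Proposition \ref{nec}. For sufficiency, Corollary \ref{He} lets us assume
that $n\ge9$ and $p>5$, so that $p_1,p_2>5$. The function $Gf$ in \eqref{G} is at most the
sum of the square functions in \eqref{CS} with indices $a,\dots,a+n-1$. Together with
Lemma \ref{N}(iii), this shows that $N_\al$ is bounded on $L^q$ for $5<q\le\nf$ and
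$\al>\frac{n-1}2-\frac nq$. Write $\la=\al+\beta$ with $\al>\frac{n-1}2-\frac n{p_1}$ and
$\beta>\frac{n-1}2-\frac n{p_2}$, and apply \eqref{hold}.
\end{proof}

\end{document}
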